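# A short proof of Green's 0–1 theorem for Kazhdan–Lusztig coefficients in affine type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that in a Coxeter group of type $\widetilde A_{n-1}$, the Kazhdan–Lusztig coefficient $\mu(x,w)$ is $0$ or $1$ whenever $x$ is fully commutative and $w$ is arbitrary. We give a short proof that uses no structure theory of fully commutative elements. In a minimal counterexample, both $w$ and $w^{-1}$ are increasing on the even integers and on the odd integers. This forces a descent in every second position, and then $\ell(x)$ and $\ell(w)$ have the same parity, which is impossible.

## 1. Introduction

For elements $x<w$ of a Coxeter group, let $\mu(x,w)$ be the coefficient of $q^{(\ell(w)-\ell(x)-1)/2}$ in the Kazhdan–Lusztig polynomial $P_{x,w}$ [KL]. It is zero unless $\ell(w)-\ell(x)$ is odd. Put $\mu(x,w)=0$ if $x\not<w$. An element is *fully commutative* if any two of its reduced words are related by commutations of adjacent letters [St].

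**Theorem** (Green [G2]). *Let $W$ be a Coxeter group of type $\widetilde A_{n-1}$, where $n\ge2$. If $x\in W$ is fully commutative and $w\in W$ is arbitrary, then $\mu(x,w)\in\{0,1\}$.*

Some hypothesis is needed. Already in finite symmetric groups, $\mu$ can exceed $1$ [MW], and a recent preprint shows that it grows at least exponentially with the rank [GLTV]. Gern [Ge] proved the analogue of the theorem in type $D$.

**The known proof.** To my knowledge, Green's is the only previous proof of the theorem. Besides general properties of $\mu$ from [KL], and the fact that star operations preserve full commutativity, it uses three structural results.

1. A lemma of J.-Y. Shi, quoted as [G2, Proposition 2.3], says that star operations take any element that is not fully commutative to an element with two noncommuting descents.
2. Fan and Green [FG, Proposition 3.1.2] classify the fully commutative elements that no star operation shortens.
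3. A consequence of that classification, [G2, Lemma 2.5(ii)], identifies the fully commutative elements with $n/2$ left descents and $n/2$ right descents.

The proof then runs two inductions, according to whether $w$ is fully commutative or not. The fully commutative case splits into four subcases, and $n=2$ is treated separately.

**What is new.** The contribution of this note is a simpler proof. It uses none of the results 1–3, has no case distinction on $w$, and covers all $n\ge 2$ at once. It is a single minimal-counterexample argument, given in Section 3. The main new point is Step 2: in a minimal counterexample, a non-adjacent inversion starting at position $i$ forces another starting at $i+2$. Step 3 then finds the parities of $\ell(x)$ and $\ell(w)$ by one computation.

Two ideas are kept from [G2]: applying star operations to $x$ and $w$ simultaneously, and ending with a parity obstruction. Step 1 is in the spirit of Gern's treatment of finite type $A$ in one-line notation [Ge, §2.1].

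We cite only textbook facts about Coxeter groups, affine permutations and Kazhdan–Lusztig polynomials. The two properties of $\mu$ that we need hold in every Coxeter group. For completeness, the appendix derives them from the standard recursion.

## 2. Standard background

### Affine permutations

We identify $W$ with the group of bijections $u:\mathbb Z\to\mathbb Z$ satisfying
$$u(i+n)=u(i)+n\quad\text{for all } i,\qquad\qquad \sum_{i=1}^n\bigl(u(i)-i\bigr)=0; \tag{1}$$
see [BB, §8.3]. We view $u$ as the sequence of its *entries* $\dots,u(0),u(1),u(2),\dots$. Right multiplication by the generator $s_i$ (indices modulo $n$) exchanges the entries in positions $i+kn$ and $i+1+kn$, for all $k\in\mathbb Z$.

An *inversion* of $u$ is a pair $(i,j)$ with $i<j$ and $u(i)>u(j)$. The length $\ell(u)$ is the number of inversions with $1\le i\le n$. The set of *descents* is
$$D(u)=\{i\in\mathbb Z: u(i)>u(i+1)\}=\{i\in\mathbb Z:us_i<u\}.$$
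It is invariant under translation by $n$.

We say that $u$ *avoids* $321$ if it has no decreasing subsequence of length three. In that case $u^{-1}$ also avoids $321$, and $D(u)$ contains no two consecutive integers. Since two of any three positions have the same parity,
$$\text{if } u(i)<u(i+2)\text{ for all } i,\text{ then } u \text{ avoids } 321. \tag{2}$$
When $n=2$, the hypothesis of (2) always holds, by (1).

### Knuth moves

Suppose that $n\ge3$ and that exactly one of $i,i+1$ lies in $D(u)$. Let $a<b<c$ be the entries in the block of positions $i,i+1,i+2$. The *Knuth move at $i$*, written $u\mapsto u^*$, exchanges the adjacent entries $a+kn$ and $c+kn$ for every $k$. On the block it acts by
$$bac\leftrightarrow bca,\qquad acb\leftrightarrow cab.$$
This is the right star operation of [KL, §4.1]: $u^*$ is the unique element of $\{us_i,us_{i+1}\}$ that again has exactly one descent in $\{i,i+1\}$. We have $(u^*)^*=u$, and the move shortens $u$ exactly when $u(i)>u(i+2)$.

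The next lemma is well known; for (b) and its converse see [G1]. We include a proof. Recall that for $n\ge3$, an element is fully commutative if and only if none of its reduced words has a factor $s_is_{i\pm1}s_i$ [St, Proposition 2.1].

**Lemma.** (a) *If $u$ avoids $321$, so does $u^*$.* (b) *Every fully commutative element avoids $321$.*

*Proof.* (a) Only the exchanged pairs $\{a+kn,c+kn\}$ change their relative order, so a decreasing triple in $u^*$ must contain one of them. After translation by a multiple of $n$, the triple is $dca$ or $cad$, with $d$ outside the block. The block of $u^*$ is then $bca$ or $cab$. If it is $bca$, replace $c$ by $b$ in the triple; if it is $cab$, replace $a$ by $b$. This gives a decreasing triple of $u^*$ containing no exchanged pair. It therefore occurs in $u$, a contradiction.

(b) Let $u$ be fully commutative, and induct on $\ell(u)$. By (2), we may assume that $u(i)>u(i+2)$ for some $i$, so $n\ge 3$. At least one of $i,i+1$ is a descent. If both were, $u$ would have a reduced word ending in $s_is_{i+1}s_i$. So the Knuth move at $i$ is defined, and it shortens $u$. Every reduced word of $u^*$ extends to one of $u$, so $u^*$ is fully commutative. By induction $u^*$ avoids $321$, and by (a) so does $u$. ∎

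### Properties of $\mu$

We have $\mu(x,w)=\mu(x^{-1},w^{-1})$, and $\mu(x,w)=1$ if $x<w$ and $\ell(w)-\ell(x)=1$. We also use the following special cases of [KL, (2.3.f) and Theorem 4.2].

*Suppose that $\mu(x,w)\ne0$ and $\ell(w)-\ell(x)\ge3$. Then:*

**(A)** $D(w)\subseteq D(x)$.

**(B)** *If the Knuth move at $i$ is defined for both $x$ and $w$, and it shortens $w$, then $\mu(x^*,w^*)=\mu(x,w)$.*

## 3. Proof of the theorem

By part (b) of the lemma, it suffices to show that $\mu(x,w)\in\{0,1\}$ whenever $x$ avoids $321$. Suppose not, and choose a counterexample $(x,w)$ with $\ell(w)$ minimal. Then $\ell(w)-\ell(x)$ is odd and at least $3$, so $D(w)\subseteq D(x)$ by (A). The pair $(x^{-1},w^{-1})$ is also a minimal counterexample, so whatever we prove about $(x,w)$ applies to it as well.

**Step 1. We have $w(i)<w(i+2)$ for all $i$.**

Suppose that $w(i)>w(i+2)$. Then $n\ge3$, and $D(w)$ contains at least one of $i,i+1$. Its superset $D(x)$ contains at most one of them. So the Knuth move at $i$ is defined for both $x$ and $w$, and it shortens $w$. By (B) and part (a) of the lemma, $(x^*,w^*)$ is a smaller counterexample, a contradiction.

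Applied to $w^{-1}$, Step 1 says that each value $m$ occurs in $w$ to the left of $m+2$.

**Step 2. The set $D(w)$ contains all even integers or all odd integers.**

Call an inversion $(i,j)$ *long* if $j\ge i+2$. Every inversion of $w$ that is not long is an inversion of $x$, because $D(w)\subseteq D(x)$. Since $\ell(w)>\ell(x)$, the element $w$ has a long inversion $(i,j)$. By Step 1, $j-i$ is odd, so $j\ge i+3$ and
$$w(i+1)<w(j)<w(i)<w(i+2).$$
Thus $i\in D(w)$ and $w(j)+2\le w(i+2)$. The value $w(j)+2$ occurs in some position $k>j$, so $k\ge i+4$. Hence $(i+2,k)$ is again a long inversion.

Repeating the argument gives $i,i+2,i+4,\ldots\in D(w)$. By periodicity, $i+2\mathbb Z\subseteq D(w)$.

**Step 3. The lengths $\ell(x)$ and $\ell(w)$ have the same parity.**

By Step 2, there are integers $p,r$ with
$$p+2\mathbb Z\subseteq D(w)\subseteq D(x),\qquad r+2\mathbb Z\subseteq D(w^{-1})\subseteq D(x^{-1}).$$
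In particular $n$ is even, since otherwise periodicity would give $D(x)=\mathbb Z$.

Let $u$ be either $x$ or $w$. Then $u$ avoids $321$; for $w$ this follows from Step 1 and (2). Call an entry of $u$ *high* if a smaller entry lies somewhere to its right, and *low* if a larger entry lies somewhere to its left. No entry is both high and low. Hence the high entries increase from left to right, and so do the low entries.

The descents of $u$ show that the entries in positions $p+2\mathbb Z$ are high and all others are low. The descents of $u^{-1}$ show that $m+1$ precedes $m$ for every $m\in r+2\mathbb Z$. So the values in $r+1+2\mathbb Z$ are high and all others are low.

Therefore $u$ maps $p+2\mathbb Z$ increasingly onto $r+1+2\mathbb Z$, and maps $p+1+2\mathbb Z$ increasingly onto $r+2\mathbb Z$. Both maps must be translations, and by (1) their shifts sum to zero. So for some integer $h\equiv r+1-p\pmod 2$,
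$$u(i)=\begin{cases}i+h&\text{if } i\equiv p\pmod 2,\\ i-h&\text{otherwise.}\end{cases}$$
Here $h\ge1$, because $p$ is a descent. The inversions of $u$ are the pairs $(i,j)$ with $i\equiv p\pmod 2$ and $j-i\in\{1,3,\dots,2h-1\}$. Hence
$$\ell(u)=h\cdot\frac n2\equiv(r+1-p)\,\frac n2\pmod 2.$$
The right side is the same for $u=x$ and $u=w$.

This contradicts the fact that $\ell(w)-\ell(x)$ is odd, and the theorem is proved. ∎

## Appendix: derivation of (A) and (B)

These arguments are due to Kazhdan and Lusztig. We use the right-handed forms of the identities [KL, (2.3.g) and (2.2.c)], with the convention that $P_{y,z}=0$ unless $y\le z$. For generators $s,t$, they read
$$P_{y,z}=P_{yt,z}\qquad\text{if } zt<z, \tag{3}$$
and, if $v=ws<w$ and $xs<x$,
$$P_{x,w}=P_{xs,v}+qP_{x,v}-\sum_{z:\,zs<z}\mu(z,v)\,q^{(\ell(w)-\ell(z))/2}P_{x,z}. \tag{4}$$
Recall also that $\deg P_{y,z}\le(\ell(z)-\ell(y)-1)/2$ when $y<z$. Applying this bound to the right side of (3) gives
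$$\text{if } \mu(y,z)\ne0,\ \ zt<z\ \text{ and }\ yt>y,\ \text{ then } z=yt. \tag{5}$$
This proves (A).

For (B), write $\{s_i,s_{i+1}\}=\{s,t\}$, with $v=w^*=ws<w$. Then $vt<v$, and $vt$ is the shortest element of the coset $w\langle s,t\rangle$. By (A) we have $xs<x$, and hence $xt>x$. Substitute $P_{x,v}=P_{xt,v}$ in (4), and take the coefficient of $q^{(\ell(w)-\ell(x)-1)/2}$:
$$\mu(x,w)=\mu(xs,v)+\mu(xt,v)-\sum_{z:\,zs<z}\mu(x,z)\,\mu(z,v).$$
Consider a nonzero term of the sum. If $zt>z$, then $z=vt$ by (5), which contradicts $zs<z$. So $zt<z$, and (5) gives $z=xt$, for which $\mu(x,z)=1$.

If $x^*=xs$, then $xts<xt$, so the sum equals $\mu(xt,v)$ and cancels the second term. If $x^*=xt$, then $xts>xt$, so the sum vanishes. In this case $xst>xs$ and $\ell(v)-\ell(xs)\ge3$, so $\mu(xs,v)=0$ by (5). In both cases $\mu(x,w)=\mu(x^*,w^*)$. ∎
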